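# The $A_p$–$A_\infty$ inequality by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hytönen–Lacey $A_p$–$A_\infty$ inequality for maximal truncations of Calderón–Zygmund operators, in its two-weight form and for all $1<p<\infty$. The weighted part of the proof uses no testing theorem and no stopping cubes. It consists of one packing inequality, summation by parts, and Hölder's inequality. The two terms of the final bound are the two terms of the product rule. We include the reduction to sparse forms, so only classical maximal inequalities are quoted.

## 1. Introduction

### The theorem

Cubes in $\mathbb R^d$ are half-open, with sides parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, $3Q$ for its concentric triple, and $M$ for the Hardy–Littlewood maximal operator over cubes. A weight is a nonnegative locally integrable function. Put
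$$
\langle f\rangle_Q=\frac1{|Q|}\int_Q f,\qquad \langle f\rangle^v_Q=\frac1{v(Q)}\int_Q fv,
$$
$$
[w,\sigma]_{A_p}=\sup_Q\,\langle w\rangle_Q\langle\sigma\rangle_Q^{p-1},\qquad
[v]_{A_\infty}=\sup_{Q:\,v(Q)>0}\frac1{v(Q)}\int_Q M(v1_Q),
$$
and $[w]_{A_p}=[w,w^{1-p'}]_{A_p}$.

A Calderón–Zygmund operator is a bounded linear operator $T$ on $L^2(\mathbb R^d)$ such that $Th(x)=\int K(x,y)h(y)\,dy$ for compactly supported $h$ and almost every $x\notin\operatorname{supp}h$. The kernel is assumed to satisfy, for some $\delta\in(0,1]$,
$$
|K(x,y)|\le \frac{C_K}{|x-y|^{d}},\qquad
|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le \frac{C_K|x-z|^\delta}{|z-y|^{d+\delta}},
$$
the second inequality whenever $|x-z|\le\frac12|z-y|$. For locally integrable $h$, set
$$
T_{a,b}h(x)=\int_{a<|x-y|<b}K(x,y)h(y)\,dy,\qquad T_\natural h=\sup_{0<a\le b<\infty}|T_{a,b}h|.
$$

**Theorem 1** (Hytönen–Lacey [HL]). *Let $T$ be a Calderón–Zygmund operator and $1<p<\infty$. For all weights $w,\sigma$ for which the characteristics below are finite,*
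$$
\|T_\natural(f\sigma)\|_{L^p(w)}\le C_{T,p}\,[w,\sigma]_{A_p}^{1/p}\Big([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\Big)\|f\|_{L^p(\sigma)}. \tag{1}
$$
*In particular, for every $w\in A_p$,*
$$
\|T_\natural f\|_{L^p(w)}\le C_{T,p}\,[w]_{A_p}^{1/p}\Big([w]_{A_\infty}^{1/p'}+[w^{1-p'}]_{A_\infty}^{1/p}\Big)\|f\|_{L^p(w)}. \tag{2}
$$

### Previous proofs

Theorem 1 refines Hytönen's $A_2$ theorem [H1]. The untruncated case with $p=2$ is due to Hytönen and Pérez [HP], and Lacey [La1] treated a class of operators containing the Hilbert transform. The proof in [HL] uses the dyadic representation theorem, Lerner's oscillation formula, a two-weight testing theorem for shifts, and an exponential distributional estimate.

Later proofs have two halves. The first is domination by sparse operators. It originates with Lerner [Le1] and has a short proof due to Lacey [La2], refined in [HRT, Le2].

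The second half is the weighted bound for sparse operators. The bound in terms of $[w]_{A_2}$ alone takes a few lines [CMP], but the mixed bound has needed much more. The simplest proof we know, developed in [H2] and by Hytönen and Li [HLi], has three steps.

1. Reduce to two $L^p$ testing conditions by the theorem of Lacey, Sawyer and Uriarte-Tuero [LSU]. Its short proofs [Tr, H2] use stopping cubes.
2. Expand the testing norms by an inequality of Cascante, Ortega and Verbitsky [COV].
3. Estimate the resulting iterated sums by a Kolmogorov-type inequality [H2, Lemma 5.2], with suitably chosen auxiliary exponents.

Zorin-Kranich [ZK] does not quote the testing theorem, but he carries out its parallel stopping construction and then steps 2 and 3. Recent extensions [GL, Zh] also go through testing conditions.

### What is new

Our contribution is the proof of the sparse bound in Section 2, which to our knowledge is new. It removes steps 1 and 2. Step 3 is replaced by the scalar inequality
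$$
\sum_{Q\subseteq R}\frac{\sigma(Q)w(Q)}{|Q|}\lesssim [w,\sigma]_{A_p}^{1/p}\,\sigma(R)^{1/p}w(R)^{1/p'},
$$
where $Q$ runs over a sparse family. The usual testing estimates give this inequality with an extra $A_\infty$ factor. We observe that it holds without that factor, and that the sparse bound then follows by summation by parts.

Section 3 contains no new idea. It is Lacey's domination argument, with tripled cubes as in [Le2] and the three-lattice trick of [LN], arranged to involve only finitely many cubes. It is included to make the proof complete.

### What is quoted

We use two classical facts.

**(W)** The unweighted weak type $(1,1)$ bounds for $M$ and $T_\natural$ [Du, Chapters 2 and 5]: there is $C_0=C_0(T)$ such that
$$
|\{T_\natural h+Mh>\lambda\}|\le C_0\lambda^{-1}\|h\|_{L^1}\qquad(\lambda>0).
$$

**(D)** Doob's maximal inequality. Call a family of cubes *nested* if any two members are either disjoint or one contains the other. If $\mathcal S$ is a finite nested family of cubes of positive $v$-measure and $1<q<\infty$, then
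$$
\Big\|\max_{Q\in\mathcal S}\,\langle |f|\rangle_Q^v1_Q\Big\|_{L^q(v)}\le q'\|f\|_{L^q(v)}.
$$

## 2. The weighted bound for sparse forms

A family of cubes is *$\eta$-sparse*, where $0<\eta\le1$, if there are pairwise disjoint measurable sets $E_Q\subseteq Q$ with $|E_Q|\ge\eta|Q|$. Write
$$
A=[w,\sigma]_{A_p}^{1/p}=\sup_Q\,\langle w\rangle_Q^{1/p}\langle\sigma\rangle_Q^{1/p'},\qquad p^*=\max(p,p').
$$

**Proposition 2.** *Let $\mathcal S$ be finite, nested and $\eta$-sparse. For nonnegative $f\in L^p(\sigma)$ and $g\in L^{p'}(w)$,*
$$
\sum_{Q\in\mathcal S}|Q|\langle f\sigma\rangle_Q\langle gw\rangle_Q
\le \frac{2pp'p^*}{\eta^2}\,A\Big([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\Big)\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)}.
$$

Cubes with $\sigma(Q)w(Q)=0$ contribute nothing, so we discard them. In the rest of this section, $Q$ and $R$ range over $\mathcal S$, and
$$
\mu_Q=\frac{\sigma(Q)w(Q)}{|Q|}=|Q|\langle\sigma\rangle_Q\langle w\rangle_Q .
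$$

The $A_\infty$ characteristics enter only through the standard estimate, for $v\in\{\sigma,w\}$,
$$
\sum_{Q\subseteq R}v(Q)\le\frac1\eta\sum_{Q\subseteq R}\int_{E_Q}M(v1_R)\le\frac{[v]_{A_\infty}}{\eta}\,v(R). \tag{3}
$$
The $A_p$ characteristic enters only through the following lemma.

**Lemma 3.** *For every $R\in\mathcal S$,*
$$
\sum_{Q\subseteq R}\mu_Q\le B\,\sigma(R)^{1/p}w(R)^{1/p'},\qquad\text{where } B=\frac{2p^*A}{\eta}.
$$

*Proof.* The statement is symmetric under $(p,\sigma,w)\leftrightarrow(p',w,\sigma)$. Both sides, including the factor $A$, are homogeneous of degree one in each weight. So we may assume that $p\le2$ and $\sigma(R)=w(R)=1$.

Let $u=\sigma+w$. Since $\langle\sigma\rangle_Q\langle w\rangle_Q\le A^p\langle\sigma\rangle_Q^{2-p}$ and $2-p\ge 0$, we have
$$
\langle\sigma\rangle_Q\langle w\rangle_Q\le\varphi(\langle u\rangle_Q),\qquad\text{where }\varphi(t)=\min(t^2,\,A^pt^{2-p}).
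$$
The function $\varphi$ is nondecreasing, vanishes at $0$, and changes formula at $t=A$.

For $t>0$, consider the cubes $Q\subseteq R$ with $\langle u\rangle_Q>t$. The maximal ones are disjoint, so their union has measure at most $u(R)/t=2/t$. By sparseness, the measures of all these cubes add up to at most $2/(\eta t)$. Hence
$$
\begin{aligned}
\sum_{Q\subseteq R}\mu_Q
&\le\sum_{Q\subseteq R}|Q|\int_0^{\langle u\rangle_Q}\varphi'(t)\,dt
\le\frac2\eta\int_0^\infty\frac{\varphi'(t)}t\,dt\\
&=\frac2\eta\Big(2A+\frac{2-p}{p-1}A\Big)=\frac{2p'A}{\eta}.\qquad\square
\end{aligned}
$$

*Proof of Proposition 2.* Normalize $\|f\|_{L^p(\sigma)}=\|g\|_{L^{p'}(w)}=1$.

Let $\widehat Q$ be the smallest member of $\mathcal S$ that strictly contains $Q$. For a sequence $X=(X_Q)$, put $\Delta X_Q=X_Q-X_{\widehat Q}$, with the convention $X_{\widehat Q}=0$ when $Q$ is maximal. Then $X_Q=\sum_{R\supseteq Q}\Delta X_R$. This gives the summation by parts formula
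$$
\sum_Q c_QX_Q=\sum_R\Delta X_R\sum_{Q\subseteq R}c_Q. \tag{4}
$$
We write $\|X\|_{q,v}=\big(\sum_Q|X_Q|^q\,v(Q)\big)^{1/q}$.

Consider the running maxima
$$
F_Q=\max_{R\supseteq Q}\,\langle f\rangle_R^\sigma,\qquad G_Q=\max_{R\supseteq Q}\,\langle g\rangle_R^w .
$$
They satisfy $\Delta F\ge0$ and $\Delta G\ge0$. At each point, the sum $\sum_R\Delta(F^p)_R1_R$ telescopes to $\big(\max_Q\langle f\rangle^\sigma_Q1_Q\big)^p$. Integrating against $\sigma$ and using (D), we get
$$
\sum_R\Delta(F^p)_R\,\sigma(R)\le (p')^p. \tag{5}
$$

This controls both $\Delta F$ and $F$:
$$
\|\Delta F\|_{p,\sigma}\le p',\qquad \|F\|_{p,\sigma}\le p'\big([\sigma]_{A_\infty}/\eta\big)^{1/p}. \tag{6}
$$
The first bound follows from (5) because $(s-t)^p\le s^p-t^p$ for $s\ge t\ge0$. For the second, apply (4) with $X=F^p$ and $c_Q=\sigma(Q)$, and then use (3) and (5). In the same way,
$$
\|\Delta G\|_{p',w}\le p,\qquad \|G\|_{p',w}\le p\big([w]_{A_\infty}/\eta\big)^{1/p'}. \tag{7}
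$$

The product rule reads
$$
0\le\Delta(FG)_R=G_R\,\Delta F_R+F_{\widehat R}\,\Delta G_R\le G_R\,\Delta F_R+F_R\,\Delta G_R .
$$
Combining it with (4), Lemma 3 and Hölder's inequality, we obtain
$$
\begin{aligned}
\sum_Q|Q|\langle f\sigma\rangle_Q\langle gw\rangle_Q
&\le\sum_Q\mu_QF_QG_Q
=\sum_R\Delta(FG)_R\sum_{Q\subseteq R}\mu_Q\\
&\le B\sum_R\big(G_R\,\Delta F_R+F_R\,\Delta G_R\big)\,\sigma(R)^{1/p}w(R)^{1/p'}\\
&\le B\Big(\|\Delta F\|_{p,\sigma}\|G\|_{p',w}+\|F\|_{p,\sigma}\|\Delta G\|_{p',w}\Big).
\end{aligned}
$$
Inserting (6) and (7) finishes the proof. $\square$

The increments $\Delta F$ and $\Delta G$ cost no $A_\infty$ factor, and each term of the product rule contains one increment. This is why the two $A_\infty$ characteristics appear in a sum and not in a product.

In the language of earlier proofs, the increments take over the role of the principal cubes, and the product rule takes over that of the case distinction in the parallel stopping argument [H2, ZK]. The second bound in (6) is a form of the Carleson embedding theorem, used for mixed bounds in [HP].

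## 3. Reduction to sparse forms

In this section, $C$ denotes constants that depend only on $T$ and $d$. We begin with the usual kernel estimate.

**Lemma 4.** *Let $N=2\sqrt d$. If $0<a\le b$ and $|x-z|\le Na$, then*
$$
|T_{a,b}h(x)-T_{a,b}h(z)|\le C\,Mh(z).
$$

*Proof.* The difference equals $\int k(y)h(y)\,dy$, where
$$
k(y)=K(x,y)1_{\{a<|x-y|<b\}}-K(z,y)1_{\{a<|z-y|<b\}}.
$$
Put $r=|z-y|$. The size bound always gives $|k(y)|\le 2C_Ka^{-d}$.

Suppose $r>2Na$. Then $|x-z|\le r/2$, so both $r$ and $|x-y|$ exceed $a$, and they are within a factor $2$ of each other. If both are less than $b$, the smoothness bound applies. If neither is, then $k(y)=0$. If exactly one is, then both lie in $[b/2,2b]$, and we use the size bound. Altogether,
$$
|k(y)|\le C\Big(a^{-d}1_{\{r\le2Na\}}+a^\delta r^{-d-\delta}1_{\{r>2Na\}}+b^{-d}1_{\{r\le 2b\}}\Big).
$$
Each term integrates against $|h|$ to at most $C\,Mh(z)$. For the middle term, sum over dyadic annuli. $\square$

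For integers $n\ge1$, put
$$
T^{(n)}h=1_{[-2^n,2^n)^d}\sup_{2^{-n}\le a\le b\le 2^n}|T_{a,b}h|.
$$
These functions increase pointwise to $T_\natural h$.

**Proposition 5.** *Let $h$ be locally integrable, $n\ge1$, and $\eta=(2\cdot3^d)^{-1}$. There are finite nested $\eta$-sparse families $\mathcal S_1,\dots,\mathcal S_{3^d}$ such that*
$$
T^{(n)}h\le C\sum_{j=1}^{3^d}\sum_{Q\in\mathcal S_j}\langle|h|\rangle_Q1_Q .
$$

*Proof.* Let $\varepsilon=2^{-n}$. For a dyadic cube $Q$ with $\ell(Q)\ge\varepsilon$, put
$$
T_Qh=1_Q\sup_{\varepsilon\le a\le b\le\ell(Q)}|T_{a,b}h|.
$$
This depends only on $h_Q=h1_{3Q}$, and it vanishes if $\ell(Q)=\varepsilon$.

*One step.* Let $\ell(Q)>\varepsilon$, and define
$$
\Omega=\big\{x\in Q:\ T_\natural h_Q(x)+Mh_Q(x)>2\cdot3^dC_0\langle|h|\rangle_{3Q}\big\}.
$$
By (W), $|\Omega|\le|Q|/2$. (If $h_Q=0$ almost everywhere, then $\Omega$ is empty.) Let $\operatorname{ch}(Q)$ consist of the maximal dyadic cubes $P\subseteq\Omega$ with $\ell(P)>\varepsilon$. We claim that
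$$
T_Qh\le C\langle|h|\rangle_{3Q}1_Q+\sum_{P\in\operatorname{ch}(Q)}T_Ph. \tag{8}
$$

Fix $x\in Q$. Let $P$ be the member of $\operatorname{ch}(Q)$ containing $x$. If there is none, let $P$ be the dyadic cube of side $\varepsilon$ containing $x$. In both cases, the dyadic parent of $P$ is contained in $Q$ but not in $\Omega$. So there is $z\in Q\setminus\Omega$ with $|x-z|\le2\sqrt d\,\ell(P)$. For $\ell(P)\le a\le b\le\ell(Q)$, Lemma 4 gives
$$
|T_{a,b}h(x)|=|T_{a,b}h_Q(x)|\le T_\natural h_Q(z)+C\,Mh_Q(z)\le C\langle|h|\rangle_{3Q}.
$$
Now split any truncation occurring in $T_Qh(x)$ at the radius $\ell(P)$. The outer part has just been estimated. The inner part is at most $T_Ph(x)$, which is zero if $\ell(P)=\varepsilon$. This proves (8).

*Iteration.* The function $T^{(n)}h$ is the sum of $T_Qh$ over the $2^d$ dyadic cubes of side $2^n$ that partition $[-2^n,2^n)^d$. Start from these cubes and iterate (8). Side lengths strictly decrease and stay above $\varepsilon$, so the process terminates. It produces a finite family $\mathcal Q$ with
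$$
T^{(n)}h\le C\sum_{Q\in\mathcal Q}\langle|h|\rangle_{3Q}1_{3Q}.
$$
The sets $Q\setminus\bigcup\operatorname{ch}(Q)$, for $Q\in\mathcal Q$, are pairwise disjoint and have measure at least $|Q|/2=\eta|3Q|$. Thus $\{3Q:Q\in\mathcal Q\}$ is $\eta$-sparse.

*Splitting into nested families.* The triple of a dyadic interval has the form $2^{-k}[m,m+3)$ with $k,m\in\mathbb Z$. Give it the colour $(-1)^km \bmod 3$. For fixed $k$, the intervals of one colour partition $\mathbb R$. The two halves of $2^{-k}[m,m+3)$ are
$$
2^{-k-1}[2m,2m+3)\quad\text{and}\quad 2^{-k-1}[2m+3,2m+6),
$$
and they inherit its colour because $-2\equiv1 \pmod 3$. So the intervals of one colour form a nested family. Colouring cubes coordinatewise splits $\{3Q:Q\in\mathcal Q\}$ into $3^d$ nested families. $\square$

## 4. Proof of Theorem 1

Let $f\in L^p(\sigma)$. Then $f\sigma$ is locally integrable, by Hölder's inequality. For nonnegative $g\in L^{p'}(w)$, Propositions 5 and 2 give
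$$
\begin{aligned}
\int T^{(n)}(f\sigma)\,gw
&\le C\sum_{j=1}^{3^d}\sum_{Q\in\mathcal S_j}|Q|\langle|f|\sigma\rangle_Q\langle gw\rangle_Q\\
&\le C_{T,p}\,A\Big([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\Big)\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)},
\end{aligned}
$$
with $C_{T,p}$ independent of $n$. Take the supremum over $\|g\|_{L^{p'}(w)}\le1$ and let $n\to\infty$. Monotone convergence gives (1).

For (2), take $\sigma=w^{1-p'}$ and apply (1) to $f/\sigma$. Since $\sigma^{1-p}=w$, we have $\|f/\sigma\|_{L^p(\sigma)}=\|f\|_{L^p(w)}$. $\square$

## References

[CMP] D. Cruz-Uribe, J. M. Martell, C. Pérez, *Sharp weighted estimates for classical operators*, Adv. Math. 229 (2012).

[COV] C. Cascante, J. M. Ortega, I. E. Verbitsky, *Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels*, Indiana Univ. Math. J. 53 (2004).

[Du] J. Duoandikoetxea, *Fourier Analysis*, Graduate Studies in Mathematics 29, Amer. Math. Soc., 2001.

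[GL] F. Gonçalves, E. Lorist, *Sharp mixed $A_p$–$A_\infty$ estimates for sparse operators on filtered and nonhomogeneous measure spaces*, arXiv:2609.20531.

[H1] T. Hytönen, *The sharp weighted bound for general Calderón–Zygmund operators*, Ann. of Math. 175 (2012).

[H2] T. Hytönen, *The $A_2$ theorem: remarks and complements*, Contemp. Math. 612 (2014).

[HL] T. Hytönen, M. Lacey, *The $A_p$–$A_\infty$ inequality for general Calderón–Zygmund operators*, Indiana Univ. Math. J. 61 (2012).

[HLi] T. Hytönen, K. Li, *Weak and strong $A_p$–$A_\infty$ estimates for square functions and related operators*, Proc. Amer. Math. Soc. 146 (2018).

[HP] T. Hytönen, C. Pérez, *Sharp weighted bounds involving $A_\infty$*, Anal. PDE 6 (2013).

[HRT] T. Hytönen, L. Roncal, O. Tapiola, *Quantitative weighted estimates for rough homogeneous singular integrals*, Israel J. Math. 218 (2017).

[La1] M. Lacey, *An $A_p$–$A_\infty$ inequality for the Hilbert transform*, Houston J. Math. 38 (2012).

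[La2] M. Lacey, *An elementary proof of the $A_2$ bound*, Israel J. Math. 217 (2017); arXiv:1501.05818.

[Le1] A. K. Lerner, *On an estimate of Calderón–Zygmund operators by dyadic positive operators*, J. Anal. Math. 121 (2013).

[Le2] A. K. Lerner, *On pointwise estimates involving sparse operators*, New York J. Math. 22 (2016); arXiv:1512.07247.

[LN] A. K. Lerner, F. Nazarov, *Intuitive dyadic calculus: the basics*, Expo. Math. 37 (2019); arXiv:1508.05639.

[LSU] M. Lacey, E. Sawyer, I. Uriarte-Tuero, *Two weight inequalities for discrete positive operators*, arXiv:0911.3437.

[Tr] S. Treil, *A remark on two weight estimates for positive dyadic operators*, arXiv:1201.1455.

[Zh] H. Zhang, *Weak-$A_\infty$ packing and estimates for fractional sparse forms on spaces of homogeneous type*, arXiv:2607.22826.

[ZK] P. Zorin-Kranich, *$A_p$–$A_\infty$ estimates for multilinear maximal and sparse operators*, J. Anal. Math. 138 (2019); arXiv:1609.06923.
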